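\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pal}{\mathsf{PAL}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\In}{\mathsf{In}}

\title{A Short Proof of the Structure Theorem\\ for $k$-Palindromic Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string is \emph{$k$-palindromic} if it can be cut into exactly $k$ non-empty palindromes. Bathie, Ellert, and Starikovskaya [ISAAC 2025] proved that the $k$-palindromic prefixes of a string of length $n$ form a union of $\Oh(6^{k^2/(2-\epsilon)}\log^k n)$ \emph{affine prefix sets} of order at most $k$. We give a short, self-contained proof, which also yields better bounds.
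\begin{enumerate}
\item We show that $(Ck^3\log n)^k$ affine prefix sets of order at most $k$ suffice, for an absolute constant $C$. The argument rests on one lemma about palindromes that cross a fixed point and one recurrence. It uses no outside result other than the periodicity lemma.
\item The proof translates into read-only algorithms that compute these sets and the palindromic length. Their working space is $n^{o(1)}$ for $k=o(\log n/\log\log n)$. The earlier bounds gave this for $k=o(\sqrt{\log n})$.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\pal$ be the language of \emph{palindromes}, the non-empty strings that are unchanged by reversal. The members of $\pal^k$ are called \emph{$k$-palindromic}, and the least $k$ with $T\in\pal^k$ is the \emph{palindromic length} of $T$. The algorithmic study of products of palindromes goes back to Knuth, Morris, and Pratt~\cite{KMP77}. Membership of a length-$n$ string in $\pal^k$ was shown to be decidable in $\Oh(n)$ time for $k\le4$~\cite{GS78}, then in $\Oh(kn)$ time for all $k$~\cite{KRS15}, and eventually in $\Oh(n)$ time~\cite{RS20}. The palindromic length can be found in linear time as well~\cite{BKRS17}.

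These algorithms use linear working space. To get below that, Bathie, Ellert, and Starikovskaya~\cite{BES25} introduced \emph{affine prefix sets}. Such a set, of order $t$, consists of prefixes $XQ_1^{a_1}\cdots Q_t^{a_t}$ of $T$, where the strings $Q_i$ are primitive and each exponent ranges over its own interval (see Definition~\ref{def:affine}). Their main theorem states that, for every constant $0<\epsilon<1$, the $k$-palindromic prefixes of $T[1\dd n]$ form a union of $\Oh(6^{k^2/(2-\epsilon)}\log^k n)$ affine prefix sets of order at most $k$.

Their proof is the only one we are aware of. It sets up a calculus for rewriting representations, and in every round it splits each set of order $t$ into up to $6^t$ ``strongly affine'' ones, whose periods continue for five further repetitions. A palindrome is then appended by one of several constructions, depending on its length, its center, and the period of its central part.

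\paragraph{Our contributions.}
We give a proof that needs neither the rewriting calculus nor the spare repetitions. Below, $n\ge2$, logarithms are binary, and $C$ is a sufficiently large absolute constant.

\begin{restatable}{theorem}{thmstructure}\label{thm:structure}
For every string $T[1\dd n]$ and every $k\ge1$, the $k$-palindromic prefixes of $T$ form a union of at most $(Ck^3\log n)^k$ affine prefix sets of order at most $k$.
\end{restatable}

Since $(Ck^3)^k=\Oh(6^{k^2/2})$, this implies the theorem of~\cite{BES25} for all $k$ and $\epsilon$. Both algorithmic results of that paper follow too, with the same kind of improvement.

\begin{restatable}{theorem}{thmalgo}\label{thm:algo}
A read-only algorithm can compute, from $T[1\dd n]$ and $k\ge1$, the $i$-palindromic prefixes of $T$ for all $i\in[1,k]$, as unions of affine prefix sets, in $\Oh(n\cdot(Ck^3\log n)^k)$ time and $\Oh((Ck^3\log n)^k)$ space.
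\end{restatable}

\begin{restatable}{theorem}{thmlength}\label{thm:length}
A read-only algorithm can find the palindromic length $k$ of $T[1\dd n]$ in $\Oh(n\cdot(Ck^3\log n)^{\lceil k/2\rceil})$ time and $\Oh((Ck^3\log n)^{\lceil k/2\rceil})$ space.
\end{restatable}

As in~\cite{BES25}, we append one palindrome at a time to a structured set $A$ of prefix lengths. The simplification comes from classifying the new palindromes by \emph{where they end}. Those that end after $\max A$ all pass through the point $\max A$, and so they fall into $\Oh(\log n)$ simple families. The others lie between $\min A$ and $\max A$, where $T$ is already known to be periodic. They can therefore be shifted back to start in the first period, which gives an exact recurrence on the order of $A$. No period of $A$ ever has to continue beyond $\max A$.

\paragraph{Related work.}
Several of our ingredients are adapted from~\cite{BES25}. Our nested sets are a variant of their irreducible representations, and they too truncate and reverse such sets and shrink a palindrome to a ``core'' at a fixed point. We also follow them in finding prefix-palindromes by pattern matching, and in computing the palindromic length from both ends of the string. Their lower bound on the size of an encoding is a separate result, which we do not revisit.

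It is classical that the palindromic prefixes of a string split into $\Oh(\log n)$ periodic groups; see~\cite{ABG95,MIISNH09,FGKK14}. Matsubara et al.~\cite{MIISNH09} extended such groups in batches to describe the maximal palindromes across a boundary in a compressed string. Lemma~\ref{lem:run} and the grouping in Lemma~\ref{lem:cross} are versions of that technique. For strings without high powers, Frid, Puzynina, and Zamboni~\cite{FPZ13} had already counted $k$-palindromic prefixes one palindrome at a time. Apart from the periodicity lemma, we prove all the combinatorial lemmas that we need.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects notation and three standard facts. Section~\ref{sec:nested} introduces nested sets. Section~\ref{sec:append} appends a palindrome to a nested set and proves Theorem~\ref{thm:structure}. The algorithms are in Section~\ref{sec:algo}.

\section{Preliminaries}\label{sec:prelim}

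\paragraph{Sets, strings, and fragments.}
Intervals such as $[a,b]$ and $(a,b]$ consist of integers. Arithmetic on sets is elementwise; for instance, $B+q[0,u]=\{x+aq : x\in B,\ a\in[0,u]\}$. A string $W$ is either finite or bi-infinite, that is, indexed by $\Z$. The \emph{point} $x$ is the gap between $W[x]$ and $W[x+1]$, so the points of $T[1\dd n]$ are $0,\dots,n$. The \emph{fragment} $W(x\dd y]=W[x+1]\cdots W[y]$ \emph{starts} at the point $x$ and \emph{ends} at the point $y$. Its \emph{sum} is $x+y$, which is twice its center. The reverse of a string $S$ is $\rev(S)$.

\paragraph{Palindromes and periods.}
An integer $p\ge1$ is a \emph{period} of $W$ if $W[i]=W[i+p]$ whenever both symbols exist. If two fragments with period $p$ overlap in at least $p$ symbols, then their union has period $p$. A non-empty finite string is \emph{primitive} if it is not a power of a shorter string.

We call a period $p$ of $W$ \emph{primitive} if $W$ has a primitive substring of length $p$. In that case all substrings of length $p$ are primitive, being rotations of each other. So $p$ remains a primitive period if we reverse $W$, pass to a substring of length at least $p$, or extend $W$ with period $p$. The smallest period of a non-empty finite string is primitive.

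\begin{lemma}[Periodicity lemma~\cite{FW65}]\label{lem:fw}
A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. In particular, if the period $p$ is primitive, then $p$ divides $q$.
\end{lemma}

\begin{lemma}\label{lem:border}
Let $P$ be a palindrome and $0<d<|P|$. The prefix of $P$ of length $|P|-d$ is a palindrome if and only if $d$ is a period of $P$. The same holds for the suffix of that length.
\end{lemma}
\begin{proof}
The prefix and the suffix are reverses of each other. Hence they are palindromes exactly when they are equal.
\end{proof}

\begin{lemma}\label{lem:run}
Let $T(x\dd y]$ be a palindrome, and let $T(l\dd r]$ be an inclusion-maximal fragment with period $p$. Suppose that both contain a fragment $K$ with sum $x+y$ and length at least $p$. Then $l\le x<y\le r$ or $x+y=l+r$.
\end{lemma}
\begin{proof}
Since $|K|\ge p$, every fragment with period $p$ that contains $K$ lies within $T(l\dd r]$. Among such fragments inside $T(x\dd y]$, the unique longest one is thus $T(\max(l,x)\dd\min(r,y)]$. Reflecting the palindrome $T(x\dd y]$ maps $K$ to itself, and hence maps this longest fragment to itself. So its sum is $x+y$, which means that $\max(l-x,0)=\max(y-r,0)$. Either both sides are zero, or $l-x=y-r$.
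\end{proof}

\paragraph{Model of computation.}
Our algorithms run deterministically on a word RAM with $\Theta(\log n)$-bit words. They have random access to $T$ but may not modify it. Space is the number of words used in addition to $T$.

\section{Combinatorial Properties of Nested Sets}\label{sec:nested}

We first recall the objects that appear in Theorem~\ref{thm:structure}.

\begin{definition}[Affine prefix sets~\cite{BES25}]\label{def:affine}
A set of prefixes of $T$ is an \emph{affine prefix set of order at most $t$} if it equals
\[
\{XQ_1^{a_1}\cdots Q_j^{a_j} : a_i\in[\ell_i,u_i]\text{ for all }i\}
\]
for some $j\in[0,t]$, a string $X$, primitive strings $Q_i$, and integers $1\le\ell_i\le u_i$.
\end{definition}

It is easier to work with the lengths of the prefixes. The \emph{span} of a non-empty finite set $A$ of points of $W$ is the fragment $W(\min A\dd\max A]$. The \emph{width} of $A$ is $\max A-\min A$.

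\begin{definition}[Nested sets]\label{def:nested}
Let $t\ge0$. A set $A$ of points is \emph{$t$-nested} in $W$ if it is a singleton, or if $t\ge1$ and
\[
A=B+q[0,u],
\]
where $u\ge1$, the set $B$ is $(t-1)$-nested in $W$ and has width less than $q$, and $q$ is a primitive period of the span of $A$. We call the sets $B+aq$, for $a\in[0,u]$, the \emph{copies} of $B$.
\end{definition}

For example, $\{1,2\}+3[0,2]$ is $2$-nested in $\mathtt{aabaabaab}$. Every $t$-nested set is also $(t+1)$-nested. Whenever we write a nested set as $B+q[0,u]$, we mean the decomposition from the definition.

\begin{observation}\label{obs}
Let $A$ be $t$-nested in $W$, let $W'$ be a string, and let $s\in\Z$.
\begin{enumerate}[label=(\alph*),nosep]
\item If the span of $s+A$ in $W'$ equals the span of $A$ in $W$, then $s+A$ is $t$-nested in $W'$.
\item If $A=B+q[0,u]$, then each copy of $B$ is $(t-1)$-nested, and each non-empty union of consecutive copies is $t$-nested.
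\item If the span of $s-A$ in $W'$ is the reverse of the span of $A$ in $W$, then $s-A$ is $t$-nested in $W'$.
\end{enumerate}
\end{observation}
\begin{proof}
Definition~\ref{def:nested} looks only at the span, which gives (a). The spans of all copies are equal as strings, which gives (b). Part (c) follows by induction from $s-A=(s-(B+uq))+q[0,u]$.
\end{proof}

The next lemma converts back to affine prefix sets. We apply it only once, at the very end.

\begin{lemma}\label{lem:convert}
If $A$ is $t$-nested in $T$, then $\{T(0\dd y] : y\in A\}$ is a union of at most $2^t$ affine prefix sets of order at most $t$.
\end{lemma}
\begin{proof}
Unfolding the definition from the outside in gives $A=x+q_1[0,u_1]+\dots+q_j[0,u_j]$ with $j\le t$. Put $X=T(0\dd x]$ and $Q_i=T(x\dd x+q_i]$; each $Q_i$ is primitive. Applying the periods $q_1,\dots,q_j$ in turn, we get $T(0\dd x+\sum_i a_iq_i]=XQ_1^{a_1}\cdots Q_j^{a_j}$ for all choices of $a_i\in[0,u_i]$. Definition~\ref{def:affine} asks for positive exponents, so we split each range into $\{0\}$ and $[1,u_i]$, and omit $Q_i$ in the first case.
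\end{proof}

We need two operations on nested sets: truncation, and periodic repetition.

\begin{lemma}\label{lem:cut}
If $A$ is $t$-nested and $I$ is a finite interval, then $A\cap I$ is a union of at most $2t+1$ sets that are $t$-nested.
\end{lemma}
\begin{proof}
This is clear for a singleton, so let $A=B+q[0,u]$. The copies of $B$ contained in $I$ are consecutive. If there are any, we output their union, which is $t$-nested by Observation~\ref{obs}(b). We then recurse on each copy that has points both inside and outside $I$.

If we recurse on a set $E$, then $[\min E,\max E]$ contains an endpoint of $I$. At any fixed depth these intervals are disjoint, by the width condition in Definition~\ref{def:nested}. So there are at most two calls at each depth $1,\dots,t$, and every call outputs at most one set.
\end{proof}

\begin{lemma}\label{lem:repeat}
Let $W$ be a bi-infinite string with primitive period $p$. If $A$ is $t$-nested in $W$ and $I$ is a finite interval, then $(A+p\Z)\cap I$ is a union of at most $4t+6$ sets that are $(t+1)$-nested in $W$.
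\end{lemma}
\begin{proof}
Suppose first that $A$ has width less than $p$. Then $(A-hp)+p[0,2h]$ is $(t+1)$-nested for every $h\ge1$, and it agrees with $A+p\Z$ on $I$ once $h$ is large. Lemma~\ref{lem:cut} gives at most $2t+3$ sets.

Otherwise, let $A=B+q[0,u]$. If $A$ has width at least $p+q$, then $p$ and $q$ are both primitive periods of its span, and $p=q$ by Lemma~\ref{lem:fw}. Hence $A+p\Z=B+p\Z$, and the first case applies to $B$. If $A$ has width less than $p+q$, then the first case applies to $B+q[0,u-1]$ and to $B+q[1,u]$, whose union is $A$.
\end{proof}

\section{Appending a Palindrome to a Nested Set}\label{sec:append}

Call a pair $(x,y)$ of points of $T$ a \emph{jump} if $x<y$ and $T(x\dd y]$ is a palindrome. For a set $A$ of points, let
\[
N(A)=\{y : (x,y)\text{ is a jump for some }x\in A\}.
\]
We show that if $A$ is nested, then $N(A)$ is a union of few nested sets. Unless another string is named, sets are nested in $T$.

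\subsection{Appending a palindrome that leaves the span}

\begin{lemma}\label{lem:cross}
Let $A$ be $t$-nested, $z=\max A$, and $m\in[z,n]$. Then $N(A)\cap(z,m]$ is a union of $\Oh((t+1)^2\log n)$ sets that are $(t+1)$-nested.
\end{lemma}
\begin{proof}
Symbols after the point $m$ play no role, so assume that $T$ ends there. Call a jump $(x,y)$ \emph{crossing} if $x\in A$ and $y>z$. We have to describe the ends of the crossing jumps.

\smallskip\noindent\emph{A single sum.}
Fix $s$, and let $(x_0,s-x_0)$ be the longest jump with sum $s$, if there is one. The ends of the crossing jumps with sum $s$ form the set
\[
s-\bigl(A\cap[x_0,s-z)\bigr).
\]
By Lemma~\ref{lem:cut}, the intersection is a union of at most $2t+1$ sets that are $t$-nested. Their spans lie inside the palindrome $T(x_0\dd s-x_0]$, so their reflections are $t$-nested by Observation~\ref{obs}(c). Any single sum thus costs at most $2t+1$ sets.

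\smallskip\noindent\emph{Grouping by cores.}
The \emph{core} of a crossing jump $(x,y)$ is the fragment between $z$ and its mirror image $x+y-z$. It lies inside $T(x\dd y]$ and has the same sum. So it is either empty or a palindrome that starts or ends at $z$. For each power of two $h\le n$, put the palindromes of length in $[h,2h)$ that start at $z$ into one \emph{group}, and those that end at $z$ into another. There are $\Oh(\log n)$ groups. The empty core accounts for a single sum, and so does each group with one member.

Now fix a group with at least two members. Let $P$ be its longest member, $c$ the sum of $P$, and $p$ the smallest period of $P$. Any other member $P'$ is a prefix or a suffix of $P$, so $d=|P|-|P'|$ is a period of $P$ by Lemma~\ref{lem:border}. As $|P|<2|P'|$, we have $p\le d<|P'|$, and hence $p+d<|P|$. By Lemma~\ref{lem:fw}, $p$ divides $d$. The sum of $P'$ is $c\pm d$. Therefore every member of the group has length at least $p$ and sum congruent to $c$ modulo $p$.

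Extend $P$ to a maximal fragment $T(l\dd r]$ with period $p$. By Lemma~\ref{lem:run}, a crossing jump $(x,y)$ whose core is in the group either has sum $l+r$, which is one more single sum, or satisfies
\begin{equation}\label{eq:inrun}
x\in A\cap[l,z],\qquad y\in(z,r],\qquad x+y\equiv c\pmod p.
\end{equation}

\noindent\emph{The pairs that satisfy \eqref{eq:inrun}.}
Let $W$ be the bi-infinite string with period $p$ and $W(l\dd r]=T(l\dd r]$. The equality $W[i]=W[c+1-i]$ holds for the indices $i$ within $P$. These include $p$ consecutive integers, so it holds for all $i\in\Z$. Hence every non-empty fragment of $W$ with sum congruent to $c$ modulo $p$ is a palindrome, and \emph{every} pair that satisfies \eqref{eq:inrun} is a crossing jump. The ends of these pairs form the set
\[
\bigl(c-(A\cap[l,z])+p\Z\bigr)\cap(z,r].
\]
Lemma~\ref{lem:cut} splits $A\cap[l,z]$ into at most $2t+1$ sets $E$ that are $t$-nested. Each $c-E$ is $t$-nested in $W$, by Observation~\ref{obs}(c) and the symmetry of $W$. Lemma~\ref{lem:repeat} then splits $(c-E+p\Z)\cap(z,r]$ into at most $4t+6$ sets that are $(t+1)$-nested in $W$. They lie in $[l,r]$, so they are $(t+1)$-nested in $T$ as well. Altogether, each group costs $\Oh((t+1)^2)$ sets.
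\end{proof}

\subsection{Appending a palindrome inside the span and the final result}

\begin{lemma}\label{lem:step}
If $A$ is $t$-nested, then $N(A)$ is a union of $\Oh((t+1)^3\log n)$ sets that are $(t+1)$-nested.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:cross} handles the points after $\max A$. It remains to decompose $\In(A)=N(A)\cap[0,\max A]$. We show by induction on $t$ that this can be done with at most $t$ further applications of Lemma~\ref{lem:cross}, where each set that they produce contributes one $(t+1)$-nested set.

If $A$ is a singleton, then $\In(A)$ is empty. Otherwise let $A=B+q[0,u]$ and $z=\max B$, so that $\max A=z+uq$. Put $D=N(B)\cap(z,z+q]$. We claim that
\begin{equation}\label{eq:rec}
\In(A)=\bigl(\In(B)+q[0,u]\bigr)\ \cup\ \bigl(D+q[0,u-1]\bigr).
\end{equation}
The span of $A$ has period $q$, so shifting a jump by a multiple of $q$ within this span gives another jump. This proves the inclusion $\supseteq$.

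Conversely, let $(x+aq,y)$ be a jump with $x\in B$, $a\in[0,u]$, and $y\le z+uq$. Then $(x,y-aq)$ is a jump too. If $y-aq\le z$, then $y\in\In(B)+aq$. If not, there is $b\in[a,u-1]$ with $y-bq\in(z,z+q]$. The string $T(x\dd y-bq]$ is a non-empty prefix of the palindrome $T(x\dd y-aq]$, and their lengths differ by a multiple of the period $q$. By Lemma~\ref{lem:border}, this prefix is a palindrome, so $y\in D+bq$. This proves \eqref{eq:rec}.

Now split $\In(B)$ into $t$-nested sets by induction, and split $D$ into $t$-nested sets by Lemma~\ref{lem:cross}. Each of these sets $E$ lies in $[\min B,z]$ or in $(z,z+q]$, so its width is less than $q$. Its contribution to \eqref{eq:rec} is $E+q[0,u]$ or $E+q[0,u-1]$. This contribution lies within the span of $A$, which has primitive period $q$, and so it is $(t+1)$-nested.
\end{proof}

\thmstructure*
\begin{proof}
Let $R_0=\{0\}$ and $R_i=N(R_{i-1})$, so that $R_i$ is the set of lengths of the $i$-palindromic prefixes. The set $R_0$ is $0$-nested, and $N$ distributes over unions. By Lemma~\ref{lem:step}, there is an absolute constant $C_0$ such that each $(i-1)$-nested set in a decomposition of $R_{i-1}$ gives rise to at most $C_0i^3\log n$ sets that are $i$-nested. Hence $R_k$ is a union of at most $(C_0k^3\log n)^k$ sets that are $k$-nested. Lemma~\ref{lem:convert} gives the theorem for any $C\ge2C_0$.
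\end{proof}

\section{Read-only Algorithms for \texorpdfstring{$k$}{k}-Palindromic Prefixes and the Palindromic Length}\label{sec:algo}

The construction can be carried out as written. The one additional tool is the string-matching algorithm of Galil and Seiferas~\cite{GS83}. Given read-only access to a pattern and a text, it reports all occurrences of the pattern in linear time and $\Oh(1)$ space.

We store a $t$-nested set $x+\sum_i q_i[0,u_i]$ as the number $x$ and the pairs $(q_i,u_i)$. A shift or a reflection changes only $x$. Membership can be tested in $\Oh(t+1)$ time, because $y\in B+q[0,u]$ holds exactly when $a=\lfloor(y-\min B)/q\rfloor$ lies in $[0,u]$ and $y-aq\in B$. The strings $X$ and $Q_i$ of an affine prefix set are stored by their positions in $T$.

\thmalgo*
\begin{proof}
The constructions in Lemmas~\ref{lem:cut} and~\ref{lem:repeat} do not inspect the string, so $W$ is never built. They take $(t+1)^{\Oh(1)}$ arithmetic operations. All numbers have absolute value $\Oh(n)$, since $h=\lceil2n/p\rceil$ suffices where we use Lemma~\ref{lem:repeat}. The text is read only in Lemma~\ref{lem:cross}, and there $\Oh(n)$ time and $\Oh(1)$ space per group are enough:
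\begin{itemize}
\item A fragment that starts at $z$ and has length in $[h,2h)$ is a palindrome exactly when it ends with $\rev(T(z\dd z+h])$. So one run of string matching lists the members of the group, and we keep the two longest, $P$ and $P'$. Groups that end at $z$ are symmetric.
\item If $P'$ exists, then $p=|P|-|P'|$. Indeed, we saw that $|P|-p\ge|P'|$, and so by Lemma~\ref{lem:border} the group has a member of length $|P|-p$.
\item The points $l$ and $r$, and the longest jump with a given sum, are found by scanning outwards.
\end{itemize}
For $t<k$, one application of Lemma~\ref{lem:step} thus takes $\Oh(k^{\Oh(1)}n\log n)$ time and $\Oh(k^{\Oh(1)}\log n)$ space. Computing lists of nested sets for $R_1,\dots,R_k$ takes at most $k(C_0k^3\log n)^{k-1}$ applications. We finish with Lemma~\ref{lem:convert}. The extra factor $2^kk^{\Oh(1)}$ is absorbed by taking $C$ large.\footnote{To keep addresses within $\Oh(\log n)$ bits when $k$ is large, assume $k\le n$, and replace any list of more than $n$ sets by at most $n$ singletons. Membership tests do this within the stated bounds.}
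\end{proof}

\subsection{Computing the palindromic length}

\thmlength*
\begin{proof}
We test whether $T\in\pal^j$ for $j=1,2,\dots$ until the answer is positive. It is positive exactly when there is $y\in[0,n]$ such that $y$ belongs to the set $R_{\lceil j/2\rceil}$ of $T$ and $n-y$ belongs to the set $R_{\lfloor j/2\rfloor}$ of $\rev(T)$. We compute both sets as lists of nested sets, as in Theorem~\ref{thm:algo}. For each $y$, we then scan each list once, spending $\Oh(j)$ time per membership test. There are $k$ rounds, and each list has at most $(C_0k^3\log n)^{\lceil k/2\rceil}$ entries. The bounds follow for large enough $C$.
\end{proof}

\end{document}
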